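# Non-Gaussian correlations and a second length scale at the non-thermal fixed point of a multicomponent Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A U(N)-symmetric Bose gas quenched far from equilibrium orders self-similarly, with a coherence length $\ell\propto t^{1/2}$. The low-energy effective theory of this non-thermal fixed point describes the two-point function and classifies the fixed point as Gaussian. We show that it is not Gaussian, and we extend the theory to the four-point function of the relative phases. For every $N\ge2$, charge conservation drives the integrated connected four-point function to $-1$ times its Gaussian counterpart. Under a scaling hypothesis, the corresponding six-point ratio tends to $+2$ for $N\ge3$. At large $N$ we derive a closed kinetic equation for the connected four-point function, whose source is set by the particle current between momentum modes. Its scaling solution contains a second universal length, $\Lambda=N\ell=(N\hbar t/m)^{1/2}$. Between $\ell$ and $\Lambda$ the relative-phase correlator has an algebraic tail $\propto r^{1-d}/N$. For wave numbers $q\ll1/\Lambda$ its structure factor vanishes as $q^2$.

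## I. Introduction

Isolated many-body systems far from equilibrium can approach non-thermal fixed points, where correlations evolve by rescaling in space and time [1,2]. Such scaling has been observed in ultracold gases [3]. For a Bose gas with $N$ components, the momentum distribution at large $N$ obeys a resummed kinetic equation [2,4,5], recently generalized to momentum-dependent interactions [6].

Mikheev, Schmied and Gasenzer [7] formulated a low-energy theory of the phase angles of the components. For $N\to\infty$ they obtained the exponents $\beta=1/2$, $\alpha=d/2$ and a momentum tail $k^{-d-1}$. From power counting they concluded that the fixed point is Gaussian in the phases. They expected non-Gaussian fixed points only for much slower evolution. Their simulations [7,8] also showed that the relative-phase correlator lacks the infrared plateau of the momentum distribution. Their theory gives no scaling function for this quantity.

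Higher-order correlations have since been measured in a spinor gas [9]. Ott, Zache and Berges [10] computed the equal-time four-vertex in a quasi-stationary approximation and used it to derive the large-$N$ kinetic equation. The energy denominators of that approximation vanish at the small momentum transfers that control long-distance correlations.

Here we determine these long-distance correlations. The exponents of the two-point function are unaffected, but the classification of the fixed point changes, and a new length and two new power laws appear.

Two of our tools come from elsewhere. Bounding a structure factor through a continuity equation is known from dissipative phase ordering, where it gives a $q^4$ law [11,12]. Conserved order parameters are also known to defeat Gaussian closures there [13]. Fluctuating kinetic equations, and the pair correlations they generate out of equilibrium, go back to Refs. [14]. They have been developed for plasmas and weak wave turbulence [15], including long-range correlations [16]. To our knowledge, the sum rules, pair equation and two-scale solution below have not been given for a non-thermal fixed point.

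Section II contains constraints valid for any $N$. They are exact, apart from two scaling hypotheses stated where they enter. Section III contains the large-$N$ theory. Like the kinetic equation it extends, this rests on a leading-order expansion and is not a mathematical convergence proof. Section IV relates the results to published simulations, and Sec. V concludes.

### A. Model

We consider $N\ge2$ fields in a periodic box of volume $V$ in $d=2$ or $3$ dimensions. With $\hbar=1$ and $g>0$,

$$
i\partial_t\Phi_a=\Big(-\frac{\nabla^2}{2m}+g\rho\Big)\Phi_a,\qquad \rho=\sum_a|\Phi_a|^2 . \tag{1}
$$

Since occupancies are large, we treat the fields as classical and average over initial conditions. We write $\Phi_a(\mathbf x)=V^{-1/2}\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}\Phi_a(\mathbf k)$ and $\int_{\mathbf k}=V^{-1}\sum_{\mathbf k}$.

The initial modes are independent, centered complex Gaussian variables. Their variance is the same for all $a$, depends only on $|\mathbf k|$, and vanishes above a cutoff. The ensemble is therefore translation and U(N) invariant at all times.

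Let $n_{\mathbf k}=\langle|\Phi_a(\mathbf k)|^2\rangle$ and $\bar n=\int_{\mathbf k}n_{\mathbf k}$, and let $g^{(1)}(\mathbf r)=\langle\Phi_a^*(0)\Phi_a(\mathbf r)\rangle/\bar n$. Relative phases are measured by $s=\Phi_1^*\Phi_2$ and its correlators

$$
C(\mathbf r,t)=\langle s(\mathbf r)s^*(0)\rangle,\qquad \tilde C(\mathbf q,t)=\langle|s_{\mathbf q}|^2\rangle , \tag{2}
$$

with $s_{\mathbf q}=V^{-1/2}\int e^{-i\mathbf q\cdot\mathbf x}s\,d^dx$. The structure factor $\tilde C$ is called $C_{12}$ in Ref. [7].

All components feel the same potential, so that

$$
\partial_t(\Phi_a^*\Phi_b)+\nabla\cdot\mathbf j_{ab}=0,\qquad
\mathbf j_{ab}=\frac{\Phi_a^*\nabla\Phi_b-\Phi_b\nabla\Phi_a^*}{2im}. \tag{3}
$$

The charges $Q_{ab}=\int\Phi_a^*\Phi_b\,d^dx$ are thus conserved in every realization.

### B. Universal scaling dynamics

At the fixed point, the infrared distribution takes the form

$$
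n_{\mathbf k}(t)=\bar n\,\ell^d f(k\ell),\qquad \ell\propto t^{\beta}. \tag{4}
$$

The coherence volume

$$
V_c(t)=\int|g^{(1)}|^2d^dr=\bar n^{-2}\int_{\mathbf k}n_{\mathbf k}^2 \tag{5}
$$

then grows as $\ell^d$. In statements about $t\to\infty$, the limit $V\to\infty$ is taken first.

## II. Exact constraints for any number of components

### A. Four-point sum rule

At $t=0$, Wick's theorem gives $\langle|Q_{12}|^2\rangle/V=\bar n^2V_c(0)$. Since $Q_{12}$ is conserved,

$$
\tilde C(0,t)=\bar n^2V_c(0). \tag{6}
$$

The ensemble is invariant under phase rotations of each component, so only one pairing of the four fields survives. Hence $C=\bar n^2|g^{(1)}|^2+C_c$, where $C_c$ is the fourth cumulant. Its integral is

$$
K_4\equiv\int C_c\,d^dr=\bar n^2[V_c(0)-V_c(t)],\qquad
\frac{K_4}{\int_{\mathbf k}n_{\mathbf k}^2}\longrightarrow-1 . \tag{7}
$$

The limit holds whenever coherence grows without bound, for every $N$ and $g$. We refer to this negative weight as the correlation hole.

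The sum rule also excludes Gaussian phases. Suppose, as in the Gaussian approximation of Ref. [7], that $\Phi_a=\sqrt{\bar n}\,e^{i\theta_a}$ with jointly Gaussian, centered increments $\Delta\theta_a=\theta_a(\mathbf r)-\theta_a(0)$. Then $g^{(1)}=\exp(-\langle\Delta\theta_1^2\rangle/2)$ and

$$
C=\bar n^2\exp\big[-\tfrac12\langle(\Delta\theta_1-\Delta\theta_2)^2\rangle\big]\ge\bar n^2\,[g^{(1)}]^4 . \tag{8}
$$

The inequality follows from $(x-y)^2\le2x^2+2y^2$. Equation (6) then implies $\int[g^{(1)}]^4d^dr\le V_c(0)$ at all times. A gas whose phases remain Gaussian cannot coarsen.

### B. Six-point sum rule

For $N\ge3$, the moment $T=\langle Q_{12}Q_{23}Q_{31}\rangle/V$ is conserved. We expand it in cumulants of the six fields. By phase invariance, each cumulant contains both fields of a given component or neither.

The fully disconnected term is $\int_{\mathbf k}n_{\mathbf k}^3$. Contracting only component 2 gives the connected part of

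$$
Y=\frac{\langle Q_{13}[n]\,Q_{31}\rangle}{V},\qquad Q_{13}[n]=\sum_{\mathbf k}n_{\mathbf k}\Phi_1^*(\mathbf k)\Phi_3(\mathbf k),
$$

which equals $Y-\int_{\mathbf k}n_{\mathbf k}^3$. There are three such terms. The remainder is the integrated sixth cumulant,

$$
K_6=2\int_{\mathbf k}n_{\mathbf k}^3+T-3Y . \tag{9}
$$

By the Cauchy–Schwarz inequality and Eq. (6), $|Y|^2\le\bar n^2V_c(0)\langle|Q_{13}[n]|^2\rangle/V$.

Our first scaling hypothesis is that $\langle|Q_{13}[n]|^2\rangle/V$ grows no faster than its canonical power $\ell^{3d}$. Any growth slower than $\ell^{4d}$ would suffice. Since $\int_{\mathbf k}n_{\mathbf k}^3\propto\ell^{2d}$, we find

$$
\frac{K_6}{\int_{\mathbf k}n_{\mathbf k}^3}\longrightarrow+2 . \tag{10}
$$

### C. Size of the correlation hole

U(N) invariance requires

$$
\langle\Phi_a^*\Phi_b(\mathbf r)\,\Phi_c^*\Phi_e(0)\rangle=C_0\,\delta_{ab}\delta_{ce}+C\,\delta_{ae}\delta_{bc}
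$$

with some function $C_0(\mathbf r)$. Let $\gamma(\mathbf r)=\sum_a\Phi_a^*(0)\Phi_a(\mathbf r)$. The two index contractions give $\langle\rho(\mathbf r)\rho(0)\rangle=N^2C_0+NC$ and $\langle|\gamma|^2\rangle=NC_0+N^2C$. Eliminating $C_0$ and using $\langle|\gamma|^2\rangle\ge|\langle\gamma\rangle|^2$, we obtain

$$
(N^2-1)\,C(\mathbf r)\ge N^2\bar n^2|g^{(1)}(\mathbf r)|^2-\frac1N\langle\rho(\mathbf r)\rho(0)\rangle . \tag{11}
$$

Particle number conservation gives $\int\langle\rho(\mathbf r)\rho(0)\rangle d^dr=N^2\bar n^2V+N\bar n^2V_c(0)$. Integrating Eq. (11) over the box and using Eq. (6) yields

$$
V_c(t)\le V_c(0)+V/N . \tag{12}
$$

In a finite box, coarsening must therefore stop by the time the coherence volume fills a fraction $1/N$ of it.

Energy conservation gives $\langle\rho(\mathbf r)\rho(0)\rangle\le\langle\rho^2\rangle\le bN^2\bar n^2$. Here $b=2E/(gVN^2\bar n^2)$ and $E$ is the mean energy. The constant $b$ stays bounded as $N$ grows at fixed $gN$ and fixed initial distribution. For any ball $B$, Eqs. (6) and (11) imply

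$$
\int_{\mathbf r\notin B}C\,d^dr\le\bar n^2V_c(0)-\frac{N^2\bar n^2}{N^2-1}\Big[\int_B|g^{(1)}|^2d^dr-\frac{b|B|}{N}\Big]. \tag{13}
$$

Choose $|B|=NV_c/4b$. If this ball carries three quarters of the integral (5), the right side is at most $-\bar n^2[V_c/2-V_c(0)]$. For a given shape of $g^{(1)}$, that condition holds once $N$ is large.

At late times, at least half of the hole then lies beyond a radius of order $N^{1/d}\ell$. The four-point function must contain a length parametrically larger than $\ell$.

### D. Hyperuniformity for $\beta=1/2$

Equation (6) alone would allow the hole to escape to distances $r/\ell\to\infty$, leaving a Gaussian scaling limit behind. We now show that this does not happen for finite $N$ and $\beta=1/2$.

Integrating Eq. (3) in time and applying Minkowski's inequality gives

$$
\tilde C(\mathbf q,t)^{1/2}\le\bar nV_c(0)^{1/2}+q\int_0^t\langle|\mathbf j_{12,\mathbf q}(t')|^2\rangle^{1/2}dt' . \tag{14}
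$$

We used $\tilde C(\mathbf q,0)=\int_{\mathbf k}n_{\mathbf k}n_{\mathbf k+\mathbf q}\le\bar n^2V_c(0)$.

Our second scaling hypothesis is that the current has its canonical size,

$$
\langle|\mathbf j_{12,\mathbf q}|^2\rangle\le c^2\bar n^2\ell^{d-2}/m^2 , \tag{15}
$$

with a constant $c$. Gaussian fields themselves obey this whenever $y^2f(y)$ is bounded, since the left side is then at most $\bar n\sup_k(k^2n_k)/m^2$.

For $\ell^2=D(t+t_0)$, the integral in Eq. (14) is at most $c\bar n\ell^{(d+2)/2}/(mD)$. Therefore

$$
\limsup_{t\to\infty}\frac{\tilde C(\mathbf y/\ell,t)}{\bar n^2\ell^d}\le\Big(\frac{c\,y}{mD}\Big)^2 . \tag{16}
$$

The rescaled structure factor vanishes at small wave numbers. In other words, the charge density is hyperuniform [17].

Suppose that $C(\mathbf z\ell,t)/\bar n^2$ has a pointwise limit $\hat C(\mathbf z)$. It is uniformly bounded, because $|C|\le\langle\rho^2\rangle/4$. Parseval's identity and Eq. (14) give

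$$
\int\hat C(\mathbf z)\,e^{-\delta^2z^2/2}d^dz\le d\,(c\delta/mD)^2
$$

for every $\delta>0$. If $\hat C$ were nonnegative, letting $\delta\to0$ would force it to vanish almost everywhere.

A nontrivial scaling function must therefore take negative values. Gaussian fields and Gaussian phases both give $\hat C\ge0$, so both are excluded as scaling limits. For $\beta<1/2$ this argument imposes no such restriction, which reverses the expectation of Ref. [7].

## III. Kinetic theory and scaling analysis at large N

We now take $N\to\infty$ at fixed $\lambda=gN$, $t/N$ and $Nq$.

### A. Kinetic description

With $\varepsilon_{\mathbf k}=k^2/2m$, the density response and fluctuation spectrum of one component are

$$
\begin{aligned}
\Pi(\mathbf p,\omega)&=\int_{\mathbf l}\frac{n_{\mathbf l}-n_{\mathbf l+\mathbf p}}{\omega+i0-\varepsilon_{\mathbf l+\mathbf p}+\varepsilon_{\mathbf l}},\\
S(\mathbf p,\omega)&=2\pi\int_{\mathbf l}n_{\mathbf l}n_{\mathbf l+\mathbf p}\,\delta(\omega-\varepsilon_{\mathbf l+\mathbf p}+\varepsilon_{\mathbf l}).
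\end{aligned}
$$

The screened coupling is $v=(\lambda^{-1}-\Pi)^{-1}$. Evaluating these at $\mathbf p=\mathbf k-\mathbf k'$ and $\omega=\varepsilon_{\mathbf k}-\varepsilon_{\mathbf k'}$, we define

$$
W(\mathbf k,\mathbf k')=\frac{|v|^2S}{N},\qquad R(\mathbf k,\mathbf k')=\frac{2\,\mathrm{Im}\,v}{N}. \tag{17}
$$

The kernel $W$ is symmetric and nonnegative, and $R$ is antisymmetric. Writing $n=n_{\mathbf k}$ and $n'=n_{\mathbf k'}$, the known kinetic equation [2,4–6] reads

$$
\partial_tn_{\mathbf k}=\int_{\mathbf k'}J(\mathbf k,\mathbf k'),\qquad J=W(n'-n)+R\,nn' . \tag{18}
$$

Here $J$ is the net particle current from $\mathbf k'$ to $\mathbf k$.

To go beyond Eq. (18), we introduce $w_{\mathbf q}(\mathbf k)=\Phi_1^*(\mathbf k-\mathbf q/2)\Phi_2(\mathbf k+\mathbf q/2)$, for which $s_{\mathbf q}=V^{-1/2}\sum_{\mathbf k}w_{\mathbf q}(\mathbf k)$. For $q\ell\ll1$, its covariance is

$$
\mathcal K_{\mathbf q}(\mathbf k,\mathbf k')=V\langle w_{\mathbf q}(\mathbf k)w^*_{\mathbf q}(\mathbf k')\rangle=(2\pi)^d\delta(\mathbf k-\mathbf k')\,n_{\mathbf k}^2+h_{\mathbf q}(\mathbf k,\mathbf k'). \tag{19}
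$$

The function $h$ is the connected four-point function, and $\tilde C=\int_{\mathbf k,\mathbf k'}\mathcal K_{\mathbf q}$.

In Appendix A we derive the closed pair equation

$$
\boxed{\Big[\partial_t+\frac{i\,\mathbf q\cdot(\mathbf k-\mathbf k')}{m}-L-L'\Big]h_{\mathbf q}=(n'-n)\,J(\mathbf k,\mathbf k')} \tag{20}
$$

The operators $L$ and $L'$ act on the first and second argument, respectively, as

$$
(Lw)(\mathbf k)=\int_{\mathbf k'}\big[W\,(w'-w)+R\,(nw'+n'w)\big]. \tag{21}
$$

Non-Gaussian correlations are thus generated by the same current that transports the particles. The source is of order $1/N$, but it acts for a time of order $N$.

Equation (20) passes two checks. In thermal equilibrium $J=0$, so that $h=0$ is a solution. Moreover, $\int_{\mathbf k}Lw=0$ and the antisymmetry of $J$ give

$$
\frac{d}{dt}\int_{\mathbf k,\mathbf k'}h_0=\int_{\mathbf k,\mathbf k'}(n'-n)J=-\frac{d}{dt}\int_{\mathbf k}n_{\mathbf k}^2 . \tag{22}
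$$

This reproduces the exact sum rule (7).

The solution can be written as a sum of squares. Let $G(\mathbf k,t')$ solve the backward equation

$$
\partial_{t'}G=\frac{i\,\mathbf q\cdot\mathbf k}{m}G-L^\dagger G,\qquad G(\mathbf k,t)=1, \tag{23}
$$

where $L^\dagger G=\int_{\mathbf k'}(W-Rn')(G'-G)$ is the transpose of $L$. Differentiate $\int_{\mathbf k,\mathbf k'}G\,\mathcal K_{\mathbf q}\,G'^*$ with respect to $t'$ and use Eq. (A5). Only the noise term remains, so for any $t_1<t$,

$$
\tilde C(\mathbf q,t)=\int_{\mathbf k,\mathbf k'}G\,\mathcal K_{\mathbf q}\,G'^*\Big|_{t_1}+\int_{t_1}^tdt'\int_{\mathbf k,\mathbf k'}W\,nn'\,|G-G'|^2 . \tag{24}
$$

Both terms are nonnegative, the first because $\mathcal K_{\mathbf q}$ is a covariance.

### B. Scaling at the non-thermal fixed point

#### 1. Spatio-temporal scaling

Below the inverse healing length, $\lambda|\Pi|\gg1$ and $v=-1/\Pi$. Inserting Eq. (4) gives $\Pi\propto\bar nm\ell^2$ and $S\propto\bar n^2m\ell^{d+2}$. All rates are then proportional to $1/(Nm\ell^2)$, which yields $\beta=1/2$.

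We take the self-similar solution of Eq. (18) as given [2,4,5]. We fix the origin of time and the unit of $y=k\ell$ by $\ell^2=t/Nm$. Then $W=\ell^d\hat W/t$ and $L=\hat L/t$, where hatted quantities depend only on $f$.

Set $u=t'/t$ and $G(\mathbf k,t')=\hat G(\mathbf k\ell(t'),u)$. Equation (23) becomes

$$
\Big(u\partial_u+\tfrac12\mathbf y\cdot\nabla_{\mathbf y}+\hat L^\dagger\Big)\hat G=i\sqrt u\;\mathbf x\cdot\mathbf y\,\hat G,\qquad \hat G(\mathbf y,1)=1 . \tag{25}
$$

The wave vector $\mathbf q$ enters only through $\mathbf x=\mathbf q\Lambda$, with

$$
\Lambda=\frac{t}{m\ell}=N\ell=\sqrt{Nt/m}. \tag{26}
$$

This is the distance that a particle of momentum $1/\ell$ travels in one collision time. It respects the lower bound of Sec. II C.

Let $t_1$ be the onset of scaling. The first term of Eq. (24) carries the memory of the earlier evolution. We neglect it for $t\gg t_1$, as is usual at a fixed point. We have not proved that it decays; if it did not, the following expression would be a lower bound. The second term gives

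$$
\begin{aligned}
\tilde C(\mathbf q,t)&=\bar n^2\ell^d\,\mathcal C(q\Lambda),\\
\mathcal C(x)&=\int_0^1du\,u^{d/2-1}\int_{\mathbf y,\mathbf y'}\hat Wff'\,|\hat G-\hat G'|^2 .
\end{aligned} \tag{27}
$$

The amplitude is set by $\ell$, while the dependence on $q$ is set by $\Lambda$. The function $\mathcal C$ is determined by $f$ without further parameters.

#### 2. Scaling function at small wave numbers

We expand $\hat G=1-i\,\mathbf x\cdot\mathbf X+O(x^2)$. Equation (25) gives

$$
\Big(u\partial_u+\tfrac12\mathbf y\cdot\nabla_{\mathbf y}+\hat L^\dagger\Big)\mathbf X=-\sqrt u\;\mathbf y,\qquad \mathbf X(\mathbf y,1)=0 . \tag{28}
$$

By isotropy, the coefficient of $x^2$ in Eq. (27) is

$$
\Gamma=\frac1d\int_0^1du\,u^{d/2-1}\int_{\mathbf y,\mathbf y'}\hat Wff'\,|\mathbf X-\mathbf X'|^2 . \tag{29}
$$

It is strictly positive, because $\mathbf X\simeq(1-u)\mathbf y$ near $u=1$ is not constant in $\mathbf y$.

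For an upper bound, assume Eq. (15) with $c$ independent of $N$. Then Eq. (16), with $D=1/Nm$, gives $\mathcal C\le c^2x^2$. This also shows that the integral (27) converges at $u=0$. Fatou's lemma supplies the lower bound, so that

$$
0<\Gamma\le\liminf_{x\to0}\frac{\mathcal C(x)}{x^2}\le\limsup_{x\to0}\frac{\mathcal C(x)}{x^2}\le c^2 . \tag{30}
$$

The structure factor therefore vanishes with exponent exactly two,

$$
\tilde C\sim\bar n^2\ell^d(q\Lambda)^2\propto q^2t^{(d+2)/2},\qquad q\Lambda\ll1 .
$$

This differs from the $q^4$ law of Cahn–Hilliard coarsening [11,12]. There the current is a gradient. Here the volume integral of $\mathbf j_{12}$ fluctuates.

#### 3. Algebraic tail

For $q\Lambda\gg1$, streaming dominates the collision terms in Eq. (20). With $\mathbf p=\mathbf k-\mathbf k'$,

$$
h_{\mathbf q}\simeq(n'-n)J\int_0^\infty d\tau\,e^{-i\mathbf q\cdot\mathbf p\tau/m}. \tag{31}
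$$

This is the quasi-stationary form of the type used in Ref. [10]. Its momentum integral grows as $1/q$, and Eq. (20) cuts this growth off at $q\sim1/\Lambda$.

Define $\sigma(p)=\int_{\mathbf k'}(n'-n)J$ at fixed $\mathbf p$. The Fourier transform of Eq. (31) is

$$
C_c(r)=\int_{\mathbf p}\sigma(p)\int_0^\infty d\tau\,\delta\Big(\mathbf r-\frac{\mathbf p\tau}{m}\Big)=\frac{m}{\Omega_d\,r^{d-1}}\int_{\mathbf p}\frac{\sigma(p)}{p}, \tag{32}
$$

where $\Omega_d$ is the area of the unit sphere. Correlated pairs are created within a distance $\ell$ and then separate ballistically. The flight time $mr/p$ is much shorter than $t$ for $r\ll\Lambda$, which justifies the approximation.

At the fixed point, $\sigma=\bar n^2\ell^{2d}\hat\sigma(p\ell)/t$. Hence

$$
C_c(r,t)=-\frac{A\,\bar n^2}{N}\Big(\frac{\ell}{r}\Big)^{d-1},\qquad \ell\ll r\ll\Lambda, \tag{33}
$$

with the universal amplitude $A=-\Omega_d^{-1}\int_{\mathbf y}\hat\sigma(y)/y$.

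Equation (22) fixes the total weight, $\int_{\mathbf y}\hat\sigma=-(d/2)\int_{\mathbf y}f^2<0$. Appendix B shows that $\sigma$ is negative pointwise, and hence $A>0$, whenever $n$ and $1/n$ are strictly convex functions of energy. This includes the form $f\propto(1+\mathrm{const}\,y^2)^{-(d+1)/2}$ proposed in Ref. [7]. We have not evaluated $A$ or $\Gamma$ for the exact solution $f$.

### C. Concluding remarks on the scaling dynamics

At fixed $r/\ell$, the connected correlations are of order $1/N$, so the fields are locally Gaussian for $N\to\infty$. However, the tail (33), integrated up to $\Lambda$, carries a weight of order $\bar n^2\ell^d$, as Eq. (7) requires.

The limits $N\to\infty$ and $q\to0$ therefore do not commute. The Gaussian plateau $\tilde C=\bar n^2V_c$ exists only for $1/N\ll q\ell\ll1$, and it disappears for small $N$.

Appendix C identifies the step in the power counting of Ref. [7] that made the phase interactions appear irrelevant.

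## IV. Relation to published simulations

References [7,8] simulate $N=3$ components in $d=3$, with fixed initial amplitudes and independent random phases. Sections II A, II B and II D apply unchanged to that ensemble. They use only that the initial components are independent, identically distributed, and translation and phase invariant.

In those simulations $\tilde C$ scales with $\alpha=1.48\pm0.18$ and $\beta=0.51\pm0.06$ and has no infrared plateau [8]. The spin and nematic spectra, which are also built from the charge densities, fall off toward zero momentum [7]. These features agree with Eq. (16), whereas Gaussian statistics would place the maximum of $\tilde C$ at $q=0$.

Three components are too few to separate $\Lambda$ from $\ell$. Equations (27) and (33) remain to be tested, which requires larger $N$ and a box longer than $N\ell$.

## V. Conclusions

The $\beta=1/2$ fixed point of the U(N) Bose gas is not Gaussian. Charge conservation fixes its integrated fourth cumulant to $-1$ times the Gaussian value for every $N$. It also limits the coherence volume in a finite box. Given canonical scaling, it fixes the sixth-cumulant ratio to $+2$ and forces the relative-phase correlator to change sign.

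At large $N$, the pair equation (20) extends the kinetic theory of the fixed point from the momentum distribution to the relative-phase correlator. It yields the second length $\Lambda=N\ell$, the tail $r^{1-d}/N$, the $q^2$ law, and the full scaling function (27) in terms of $f$.

The source of this equation is proportional to the current between two momentum modes. Component-resolved momentum correlations could therefore give direct access to the transport behind the fixed point.

## Appendix A: Pair equation

**Reduction to two components.** We single out components 1 and 2 and treat the other $N-2$ as a medium. A phase rotation removes the uniform part of $g\rho$. The remaining potential $\varphi$ is of order $N^{-1/2}$.

The density of the medium consists of a freely propagating fluctuation $\delta\rho_0$ and the linear response $N\Pi\varphi$. As a sum over many independent components, $\delta\rho_0$ is Gaussian at leading order, with spectrum $NS$.

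Let $\delta\rho_{12}$ be the density fluctuation of the two selected components. Solving $\varphi=g(\delta\rho_0+N\Pi\varphi+\delta\rho_{12})$ gives

$$
\varphi=\xi+\frac vN\,\delta\rho_{12}, \tag{A1}
$$

where the noise $\xi=v\,\delta\rho_0/N$ has spectrum $|v|^2S/N$. Nonlinear response and non-Gaussian corrections to $\xi$ change the rates only at order $N^{-2}$.

As in the derivation of Eq. (18), we assume that the medium is linearly stable and that its fluctuations dephase quickly. We use a time step $\Delta t$ much longer than $m\ell^2$ and much shorter than both $Nm\ell^2$ and $m\ell/q$.

**Free motion.** The kinetic energy contributes $-i\,\mathbf q\cdot\mathbf k\,w_{\mathbf q}/m$ to $\partial_tw_{\mathbf q}$. In all other terms we neglect $q$ against $1/\ell$. The shifts $\mp\mathbf q/2$ in components 1 and 2 are left implicit.

**Noise.** During one step, $\xi$ acts on both components with the same unitary matrix $e^{-iM}$ in momentum space. The golden rule gives $\langle|M_{\mathbf k\mathbf k'}|^2\rangle=W\Delta t/V$.

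The terms of second order in $M$ produce the drift $\int_{\mathbf k'}W(w'-w)$. The frequency shifts of the two components cancel. The first-order increment is

$$
\delta w(\mathbf k)=-i\sum_{\mathbf l}\big[M_{\mathbf k\mathbf l}\Phi_1^*(\mathbf k)\Phi_2(\mathbf l)-M_{\mathbf l\mathbf k}\Phi_1^*(\mathbf l)\Phi_2(\mathbf k)\big]. \tag{A2}
$$

Contract the fields pairwise in $V\langle\delta w(\mathbf k)\delta w^*(\mathbf k')\rangle/\Delta t$. The two direct terms require $\mathbf k=\mathbf k'$, while the two cross terms select $M_{\mathbf k\mathbf k'}$. Their sum is

$$
\mathcal N(\mathbf k,\mathbf k')=2(2\pi)^d\delta(\mathbf k-\mathbf k')\,n\int_{\mathbf l}W(\mathbf k,\mathbf l)\,n_{\mathbf l}-2W\,nn' . \tag{A3}
$$

**Screened interaction.** The second term of Eq. (A1) adds

$$
\frac1{NV}\sum_{b=1,2}\sum_{\mathbf l,\mathbf p}v(\mathbf p,\varepsilon_{\mathbf l+\mathbf p}-\varepsilon_{\mathbf l})\,\Phi_b^*(\mathbf l)\Phi_b(\mathbf l+\mathbf p)\Phi_2(\mathbf k-\mathbf p)
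$$

to $i\partial_t\Phi_2(\mathbf k)$. We insert this into the equation for $\langle w\,w^*\rangle$ and expand in cumulants.

Apart from a uniform Hartree shift, the transfer $\mathbf q$ is preserved only by the exchange terms with $\mathbf l=\mathbf k-\mathbf p\equiv\mathbf k'$. These are

$$
i\partial_t\Phi_2(\mathbf k)\supset\frac1N\int_{\mathbf k'}v\,\big[n'\,\Phi_2(\mathbf k)+w'\,\Phi_1(\mathbf k)\big].
$$

We multiply by $\Phi_1^*(\mathbf k)$, add the corresponding term from $\partial_t\Phi_1^*$, and contract $|\Phi_a(\mathbf k)|^2\to n$. This gives

$$
\partial_tw\supset-\frac iN\int_{\mathbf k'}(v-v^*)(n'w+nw')=\int_{\mathbf k'}R\,(n'w+nw'). \tag{A4}
$$

Together with the noise drift, this is the operator (21). Applying the same steps to $|\Phi_a(\mathbf k)|^2$ reproduces Eq. (18).

**Neglected terms.** Every other term carries a rate of order $1/N$ and contains one of two objects. The first is a fourth cumulant with its momentum transfer integrated over. The second is a sixth cumulant of the two selected components with two momenta integrated over.

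Away from resonance, these cumulants are at most of order $1/N$. They reach order one only where the relevant frequency mismatch is of order $1/N$, and this is a fraction $O(1/N)$ of the integration region. Such terms are therefore $O(N^{-2})$, up to logarithms, and drop out for $t=O(N)$.

**Result.** Collecting the contributions,

$$
\partial_t\mathcal K_{\mathbf q}=\Big[-\frac{i\,\mathbf q\cdot(\mathbf k-\mathbf k')}{m}+L+L'\Big]\mathcal K_{\mathbf q}+\mathcal N . \tag{A5}
$$

Now insert Eq. (19). The coefficient of the delta function is $\partial_tn^2=2n\int_{\mathbf k'}J$, which holds by Eq. (18). The remaining terms independent of $h$ are

$$
(W+Rn)\,n'^2+(W-Rn')\,n^2-2Wnn'=(n'-n)J .
$$

This gives Eq. (20). Finally, the symmetry of $W$ implies $\int_{\mathbf k,\mathbf k'}G\,\mathcal N\,G'^*=\int_{\mathbf k,\mathbf k'}Wnn'|G-G'|^2$, which was used in Eq. (24).

## Appendix B: Sign of the source

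Write $\Delta_{\mathbf l}F=F_{\mathbf l+\mathbf p}-F_{\mathbf l}$. Using $\mathrm{Im}\,v=|v|^2\,\mathrm{Im}\,\Pi$, the current becomes

$$
J=\frac{2\pi}{N}\int_{\mathbf l}|v|^2\,\delta(\Delta_{\mathbf k'}\varepsilon-\Delta_{\mathbf l}\varepsilon)\,P\,\big(\Delta_{\mathbf k'}n^{-1}-\Delta_{\mathbf l}n^{-1}\big),
$$

where $P=n_{\mathbf k'}n_{\mathbf k'+\mathbf p}n_{\mathbf l}n_{\mathbf l+\mathbf p}$. Multiply by $n'-n=-\Delta_{\mathbf k'}n$, integrate over $\mathbf k'$, and symmetrize in $\mathbf k'\leftrightarrow\mathbf l$:

$$
\sigma(p)=-\frac\pi N\int_{\mathbf k',\mathbf l}|v|^2\,\delta(\Delta_{\mathbf k'}\varepsilon-\Delta_{\mathbf l}\varepsilon)\,P\,\big(\Delta_{\mathbf k'}n-\Delta_{\mathbf l}n\big)\big(\Delta_{\mathbf k'}n^{-1}-\Delta_{\mathbf l}n^{-1}\big). \tag{B1}
$$

Both differences involve the same energy step $\omega$. For a strictly convex function $F$, the difference $F(\varepsilon+\omega)-F(\varepsilon)$ is strictly monotonic in $\varepsilon$, in a direction set by the sign of $\omega$. If $n$ and $1/n$ are both strictly convex, the last two brackets have the same sign, and $\sigma<0$.

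## Appendix C: Canonical scaling of the phase action

Let $[\theta]$ be the scaling dimension of $\theta(\mathbf k,t)$. With the large-$N$ exponents of Ref. [7], the quadratic, cubic and quartic terms of its action have dimensions

$$
d+2[\theta],\qquad 2d+3[\theta],\qquad 3d+4[\theta].
$$

Reference [7] inserts $[\theta]=-d/2$, half the dimension of the phase spectrum $f_\theta$. This makes the interactions subleading.

However, $\langle\theta(\mathbf k)\theta(\mathbf k')\rangle=(2\pi)^d\delta(\mathbf k+\mathbf k')f_\theta(\mathbf k)$, and the delta function contributes a further $-d$. Hence $[\theta]=-d$, as required for an angle that is dimensionless in position space. All three terms then have dimension $-d$. The interactions are marginal, consistent with Sec. II.
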